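\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[noend]{algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\mwis}{\mathsf{mwis}}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\ALG}{\mathrm{ALG}}

\begin{document}

\title{Independent Set on P$_k$-Free Graphs in Quasi-Polynomial Time:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gartland and Lokshtanov [FOCS'20] that {\sc Weighted Independent Set} can be solved in quasi-polynomial time on graphs with no induced $k$-vertex path. Our algorithm has a single recursive rule, is not told $k$, and runs in polynomial space and in time $n^{O(k^2\log^2 n)}$. It keeps a price on every vertex, guesses the vertex of the solution whose neighborhood is the most expensive, and spends the price of that neighborhood on raising the prices in a balanced separator. The total price never grows, and one double count then bounds the depth of the recursion. Unlike the earlier simplification by Pilipczuk, Pilipczuk and Rz\k{a}\.zewski [SOSA'21], the proof needs no enumeration of induced paths, no heavy vertices, and no decomposition of the recursion tree.

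The same rule also yields the second result of Gartland and Lokshtanov, which reduces the problem on $H$-free graphs to the cases where a single connected component of $H$ is forbidden.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set of vertices in a graph is {\em independent} if it spans no edge. In {\sc Weighted Independent Set} we are given a graph $G$ on $n$ vertices with non-negative vertex weights, and we ask for the largest total weight of an independent set. The problem is {\sf NP}-hard even with unit weights~\cite{Karp72}, and much work has gone into finding the graph classes on which it becomes tractable.

A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$. Alekseev~\cite{Alekseev82} showed that the problem stays {\sf NP}-hard on $H$-free graphs unless every component of $H$ is a path or a subdivided claw. When $H$ is the $k$-vertex path $P_k$, polynomial time algorithms are known for $k=4$~\cite{CLB81}, $k=5$~\cite{LVV14} and $k=6$~\cite{GKPP22}, and for no larger $k$; see~\cite{CR26} for a recent account. For general $k$, Bacs\'o et al.~\cite{BLMPTL19} gave a subexponential time algorithm and Chudnovsky et al.~\cite{CPPT20} gave a quasi-polynomial time approximation scheme. Gartland and Lokshtanov~\cite{GL20} then found an exact algorithm with running time $n^{O(k^2\log^3 n)}$. Quasi-polynomial time algorithms have since been obtained for every $H$ that Alekseev's theorem leaves open~\cite{GLMPPR24}.

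The simplest earlier proof of the Gartland--Lokshtanov theorem that we know of is due to Pilipczuk, Pilipczuk and Rz\k{a}\.zewski~\cite{PPR21}, who also reduced the running time to $n^{O(\log^2 n)}$ for fixed $k$. Their algorithm lists all induced paths and sorts them into buckets by their endpoints. It then branches on a {\em heavy} vertex, one whose neighborhood meets a constant fraction of the paths in a constant fraction of the buckets. Progress is measured by the sum of the logarithms of the bucket sizes. This measure is guaranteed to drop substantially in only one of the two branches, and the size of the drop depends on the size of the current graph. The analysis therefore cuts the recursion tree into local subtrees, contracts the edges that make little progress, and bounds the depth of what remains.

In this paper we give a proof that needs none of these steps. Our recursion tree has polynomial degree and polylogarithmic depth as it stands.

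\begin{theorem}\label{thm:main}
There is a polynomial space algorithm that, given an $n$-vertex graph $G$ and a weight function $w : V(G)\to\mathbb{N}$, computes the maximum weight of an independent set in $G$. For every $k$, its running time on $P_k$-free graphs is $n^{O(k^2\log^2 n)}$.
\end{theorem}

The constant in the exponent is absolute, so Theorem~\ref{thm:main} implies Theorem~1 of~\cite{GL20}, including its dependence on $k$. For fixed $k$ the running time matches that of~\cite{PPR21}; our contribution is the proof.

Gartland and Lokshtanov also showed how to pass from connected to disconnected forbidden graphs. Write $O_H$ for an oracle that returns the maximum weight of an independent set in a given weighted $H$-free graph. A small change to our algorithm gives their reduction as well.

\begin{theorem}\label{thm:main2}
There is an algorithm that, given a graph $H$ with $h\geq 1$ vertices and components $H_1,\dots,H_c$, an $n$-vertex graph $G$, a weight function $w : V(G)\to\mathbb{N}$, and the oracles $O_{H_1},\dots,O_{H_c}$, computes the maximum weight of an independent set in $G$. It queries the oracles only on induced subgraphs of $G$. If $G$ is $H$-free, the number of operations and queries is $n^{O(h^2\log n)}$.
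\end{theorem}

The bound in~\cite{GL20} is $n^{O(h^2c\log^3 n)}$. For fixed $H$ with pairwise isomorphic components, the bound $n^{O(\log n)}$ was obtained by a different argument by Galby et al.~\cite{GLMN26}, who note that it also follows from a lemma of Nikabadi and Rz\k{a}\.zewski~\cite{NR26}.

\paragraph{Methods.}
Every vertex has a {\em price}, initially $1$, which is unrelated to its weight. We guess the vertex $v$ of the optimal solution whose closed neighborhood has the highest price, say $\delta$. We may then delete $N[v]$, and also every vertex whose closed neighborhood costs more than $\delta$. In each remaining component we find an induced path $X$ such that $N[X]$ is a balanced separator. This separator costs at most $|X|\delta$, so multiplying its prices by $1+1/|X|$ adds at most $\delta$, which is what we saved by deleting $N[v]$. We then recurse on the component.

The total price thus never exceeds $n$. Hence, along a branch of the recursion, no vertex lies in more than $k\log n$ separators, and no induced path meets more than $k^2\log n$ of them. But every separator has to cut many induced paths, so the branch is short.

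Most of the ingredients are borrowed. The separators come from the path argument of Gy\'arf\'as~\cite{Gyarfas87}, in the form used by Bacs\'o et al.~\cite{BLMPTL19}. The plan of collecting separators with little overlap, and playing them against short paths, is that of Gartland and Lokshtanov~\cite{GL20}. They control the overlap with level sets and branching thresholds, and their measure already contains a term that is exponential in the number of separators through a vertex. Guessing the solution vertex of largest degree and discarding all vertices of larger degree is the basic step of the Kleitman--Winston container algorithm~\cite{KW82}; see also~\cite{Samotij15}. Comparing one exponentially growing price with the total is the usual analysis of multiplicative weights~\cite{Clarkson95,AHK12}. What we add is the coupling of the last two ideas, in which each guess pays for one separator. This makes thresholds unnecessary, and since prices are never reset, a whole branch can be analyzed at once.

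\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and connected graphs are non-empty. We write $N_G[v]$ for the set consisting of $v$ and its neighbors in $G$, and $N_G[X]=\bigcup_{x\in X}N_G[x]$. The subgraph induced by $X$ is $G[X]$, and $\CC(G)$ is the set of connected components of $G$. A set $S\subseteq V(G)$ is a {\em balanced separator} of $G$ if every component of $G-S$ has at most $|V(G)|/2$ vertices.

For a function $f$ on the vertices we put $f(X)=\sum_{x\in X}f(x)$. The maximum of $w(I)$ over the independent sets $I$ of $G$ is denoted by $\mwis(G)$. As in~\cite{GL20}, adding or comparing two weights counts as one operation. We write $\log$ for $\log_2$. Throughout, $n$ is the number of vertices of the original input graph, and we assume $n\geq 2$.

\section{The Algorithm for P$_k$-Free Graphs}\label{sec:alg}

This section contains the proof of Theorem~\ref{thm:main}. We start with the Gy\'arf\'as path lemma, and include its standard proof for completeness.

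\begin{lemma}[\cite{Gyarfas87,BLMPTL19}]\label{lem:gyarfas}
Given a connected graph $C$, one can find in polynomial time the vertex set $X\neq\emptyset$ of an induced path in $C$ such that $N_C[X]$ is a balanced separator of $C$.
\end{lemma}

\begin{proof}
Call a component {\em big} if it has more than $|V(C)|/2$ vertices. We grow an induced path $x_1\dots x_j$ such that $C-N_C[\{x_1,\dots,x_{j-1}\}]$ has a big component $B_{j-1}$ and $N_C[x_j]$ meets $B_{j-1}$. Initially $B_0=C$ and $x_1$ is arbitrary.

If $C-N_C[\{x_1,\dots,x_j\}]$ has no big component, we output the path. Otherwise let $B_j$ be its big component. By its size $B_j$ meets $B_{j-1}$, so it is contained in $B_{j-1}$. The containment is proper, as $B_j$ avoids $N_C[x_j]$. Since $B_{j-1}$ is connected, it has a vertex $x_{j+1}$ outside $B_j$ with a neighbor in $B_j$. This vertex lies in $N_C[\{x_1,\dots,x_j\}]$ because $B_j$ is a component, and outside $N_C[\{x_1,\dots,x_{j-1}\}]$ because it is in $B_{j-1}$. It is not $x_j$, which has no neighbor in $B_j$. So $x_1\dots x_{j+1}$ is an induced path with the required property. The process stops within $|V(C)|$ steps.
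\end{proof}

The procedure $\ALG_1$ takes a graph $G$, weights $w$, and positive rational {\em prices} $p$ on $V(G)$. The algorithm of Theorem~\ref{thm:main} calls it on the input graph with all prices equal to $1$.

\medskip
\noindent\textbf{ALG$_1$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $G$, $w$, $p$.
\STATE \textbf{Output:} $\mwis(G)$.
\FORALL{$v\in V(G)$}
  \STATE $G_v\gets G\big[\{u\in V(G)\setminus N_G[v] \;:\; p(N_G[u])\leq p(N_G[v])\}\big]$
  \FORALL{$C\in\CC(G_v)$}
    \STATE $X\gets$ the set given by Lemma~\ref{lem:gyarfas} for $C$
    \STATE $p_C\gets$ the restriction of $p$ to $V(C)$, with the prices in $N_C[X]$ multiplied by $1+1/|X|$
    \STATE $b_C\gets\ALG_1(C,w,p_C)$
  \ENDFOR
  \STATE $a_v\gets w(v)+\sum_{C\in\CC(G_v)}b_C$
\ENDFOR
\RETURN $\max\big(\{0\}\cup\{a_v : v\in V(G)\}\big)$
\end{algorithmic}
\medskip

\begin{lemma}\label{lem:correct}
On every input, $\ALG_1(G,w,p)$ terminates and returns $\mwis(G)$.
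\end{lemma}

\begin{proof}
Recursive calls are made on graphs with fewer vertices, so by induction they terminate and $a_v=w(v)+\mwis(G_v)$. As $G_v$ avoids $N_G[v]$, we have $a_v\leq\mwis(G)$. Conversely, let $I$ be a non-empty independent set, and let $v\in I$ maximize $p(N_G[v])$. Then $I\setminus\{v\}\subseteq V(G_v)$, so $a_v\geq w(I)$.
\end{proof}

We turn to the running time. The analysis rests on the following observation.

\begin{observation}\label{obs:price}
The prices defined on line 7 satisfy $p_C(V(C))\leq p(V(G))$.
\end{observation}

\begin{proof}
Every $x\in X$ is a vertex of $G_v$, so $p(N_C[x])\leq p(N_G[x])\leq p(N_G[v])$. Hence $p(N_C[X])\leq |X|\cdot p(N_G[v])$. Since $V(C)$ and $N_G[v]$ are disjoint,
\[
p_C(V(C))\;=\;p(V(C))+\frac{p(N_C[X])}{|X|}\;\leq\;p(V(C))+p(N_G[v])\;\leq\;p(V(G)).\qedhere
\]
\end{proof}

From now on $G$ is the original input graph. Fix a {\em branch} of the recursion, that is, a sequence of $t\geq1$ recursive calls in which the first is made by the initial call and each later one is made by its predecessor. Let $C_j$ and $p_j$ be the graph and the prices of the $j$th of these calls. Let $X_j$ be the set used on line 7 to define $p_j$, and put $S_j=N_{C_j}[X_j]$. Thus $C_1\supseteq\dots\supseteq C_t$ are connected induced subgraphs of $G$, and $S_j$ is a balanced separator of $C_j$.

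\begin{lemma}\label{lem:overlap}
If $|X_j|\leq s$ for all $j$, then every vertex lies in $S_j$ for at most $s\log n$ indices $j$.
\end{lemma}

\begin{proof}
Suppose that $u$ lies in $S_j$ for $\ell\geq 1$ indices, and let $j$ be the last of them. The price of $u$ started at $1$, never decreased, and was multiplied $\ell$ times by at least $1+1/s\geq 2^{1/s}$. The total price started at $n$. By Observation~\ref{obs:price}, $2^{\ell/s}\leq p_j(u)\leq p_j(V(C_j))\leq n$.
\end{proof}

\begin{lemma}\label{lem:depth}
If $G$ is $P_k$-free, then $t\leq 4k^2\log^2 n$.
\end{lemma}

\begin{proof}
List the vertices of $C_1$ as $u_1,u_2,\dots$ so that every $V(C_j)$ is an initial segment of the list. Let $Q_i$ be a shortest path from $u_1$ to $u_i$ in the last graph of the branch that contains $u_i$. For each $i$ and $j$ such that $Q_i$ meets $S_j$, let $Q_i$ send a charge of $1/i$ to the index $j$.

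All $X_j$ and all $Q_i$ are induced paths in $G$, so they have fewer than $k$ vertices. By Lemma~\ref{lem:overlap}, each $Q_i$ sends charge to at most $k^2\log n$ indices. The total charge is therefore at most
\[
k^2\log n\cdot\sum_{i=1}^n\frac1i\;\leq\;2k^2\log^2 n .
\]

Now fix $j$ and let $m=|V(C_j)|$. The paths $Q_1,\dots,Q_m$ all lie in $C_j$. If one of them, say $Q_i$, avoids $S_j$, then $u_i$ is in the component of $C_j-S_j$ that contains $u_1$. As $S_j$ is a balanced separator, this happens for at most $m/2$ of these paths. Each of the others sends at least $1/m$ to $j$. So every index receives at least $1/2$, and $t/2\leq 2k^2\log^2 n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is correct by Lemma~\ref{lem:correct}. Every branch has length at most $n$, so the prices in a call have a common denominator $\prod_j|X_j|\leq n^n$. They are also at most $n$, and thus take $O(n\log n)$ bits each. Hence each call does $n^{O(1)}$ work outside its recursive calls, and the algorithm uses polynomial space. Each call makes at most $n^2$ recursive calls. If $G$ is $P_k$-free, then by Lemma~\ref{lem:depth} there are $O(n^{8k^2\log^2 n})$ calls in total.
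\end{proof}

\section{Disconnected Forbidden Subgraphs}\label{sec:disconnected}

Here we prove Theorem~\ref{thm:main2}; nothing in this section is needed for Theorem~\ref{thm:main}. Let $H$ have $h$ vertices and components $H_1,\dots,H_c$. We obtain $\ALG_2$ from $\ALG_1$ by changing how a component $C$ is handled on lines 6--8.
\begin{itemize}
\item If $C$ is $H_i$-free for some $i$, then $b_C$ is the answer of $O_{H_i}$ on $C$, and no recursive call is made.
\item Otherwise we choose one induced copy of each $H_i$ in $C$, and let $X$ be the union of their vertex sets. The copies may overlap. Lines 7 and 8 are then executed as before, with $\ALG_2$ in place of $\ALG_1$.
\end{itemize}
The proofs of Lemma~\ref{lem:correct}, Observation~\ref{obs:price} and Lemma~\ref{lem:overlap} use nothing about $X$ except that it is a non-empty subset of $V(C)$, so they apply to $\ALG_2$. Fix a branch of $\ALG_2$ of length $t$, and define $C_j$, $X_j$ and $S_j$ as before. Only Lemma~\ref{lem:depth} has to be replaced, and we do so with a greedy selection similar to the one in~\cite{GL20}.

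\begin{lemma}\label{lem:depth2}
If $G$ is $H$-free, then $t\leq h^2\log n$.
\end{lemma}

\begin{proof}
Suppose that $t>h^2\log n$, and start with $J=\{1,\dots,t\}$. For $i=1,\dots,c$ in turn, let $j_i=\max J$, let $Y_i\subseteq X_{j_i}$ induce a copy of $H_i$, and remove from $J$ every $j$ such that $S_j$ meets $Y_i$. By Lemma~\ref{lem:overlap} with $s=h$, step $i$ removes at most $|Y_i|\cdot h\log n$ indices. At most $h^2\log n$ indices are removed in total, so $J$ never becomes empty.

Let $i<i'$ and put $j=j_{i'}$. Since $j$ survived step $i$, we have $j\leq j_i$ and $Y_i\cap S_j=\emptyset$. Thus $Y_i$ lies in $C_j$ and avoids $N_{C_j}[Y_{i'}]\subseteq S_j$. It follows that $Y_1,\dots,Y_c$ are pairwise disjoint with no edges between them. Their union induces $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Run $\ALG_2$ with all prices equal to $1$. The output is correct by Lemma~\ref{lem:correct}. Each call searches for copies of the $H_i$ by brute force in time $n^{O(h)}$, and makes at most $n^2$ recursive calls and oracle queries. By Lemma~\ref{lem:depth2}, the total on an $H$-free graph is $n^{O(h^2\log n)}$.
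\end{proof}

A {\em fork} is a claw $K_{1,3}$ with one edge subdivided once. Lozin and Milani\v{c}~\cite{LM08} proved that {\sc Weighted Independent Set} is solvable in polynomial time on fork-free graphs. Let $T_k$ be the disjoint union of $P_k$ and $k-1$ forks; it has fewer than $6k$ vertices. Using their algorithm and that of Theorem~\ref{thm:main} as the oracles in Theorem~\ref{thm:main2}, we recover the remaining result of~\cite{GL20}.

\begin{corollary}
{\sc Weighted Independent Set} on $T_k$-free graphs can be solved in time $n^{O(k^2\log^2 n)}$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We proved the theorem of Gartland and Lokshtanov with one recursive rule, one invariant and one double count. The two logarithms in the exponent have separate sources. One counts how often a price can double before it exceeds $n$ (Lemma~\ref{lem:overlap}). The other is the harmonic sum over the sizes of the graphs on a branch (Lemma~\ref{lem:depth}). It would be interesting to know whether a better choice of prices can save one of them, which would give time $n^{O(\log n)}$ for fixed $k$. Whether the problem is solvable in polynomial time for every fixed $k$ remains open.

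\begin{thebibliography}{GLMN26}

\bibitem[AHK12]{AHK12}
S.~Arora, E.~Hazan, and S.~Kale.
The multiplicative weights update method: a meta-algorithm and applications.
{\em Theory of Computing}, 8:121--164, 2012.

\bibitem[Ale82]{Alekseev82}
V.~E. Alekseev.
The effect of local constraints on the complexity of determination of the graph independence number.
{\em Combinatorial-Algebraic Methods in Applied Mathematics}, pages 3--13, 1982. In Russian.

\bibitem[BLM$^+$19]{BLMPTL19}
G.~Bacs\'o, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, Z.~Tuza, and E.~J. van Leeuwen.
Subexponential-time algorithms for maximum independent set in $P_t$-free and broom-free graphs.
{\em Algorithmica}, 81(2):421--438, 2019.

\bibitem[Cla95]{Clarkson95}
K.~L. Clarkson.
Las Vegas algorithms for linear and integer programming when the dimension is small.
{\em Journal of the ACM}, 42(2):488--499, 1995.

\bibitem[CLB81]{CLB81}
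D.~G. Corneil, H.~Lerchs, and L.~Stewart Burlingham.
Complement reducible graphs.
{\em Discrete Applied Mathematics}, 3(3):163--174, 1981.

\bibitem[CPPT20]{CPPT20}
M.~Chudnovsky, M.~Pilipczuk, M.~Pilipczuk, and S.~Thomass\'e.
Quasi-polynomial time approximation schemes for the maximum weight independent set problem in $H$-free graphs.
In {\em SODA 2020}, pages 2260--2278.

\bibitem[CR26]{CR26}
M.~Chudnovsky and P.~Rz\k{a}\.zewski.
Max Weight Independent Set in graphs with no long claws nor large induced bicliques.
arXiv:2611.00411, 2026.

\bibitem[GKPP22]{GKPP22}
A.~Grzesik, T.~Klimo\v{s}ov\'a, M.~Pilipczuk, and M.~Pilipczuk.
Polynomial-time algorithm for maximum weight independent set on $P_6$-free graphs.
{\em ACM Transactions on Algorithms}, 18(1):4:1--4:57, 2022.

\bibitem[GL20]{GL20}
P.~Gartland and D.~Lokshtanov.
Independent set on $P_k$-free graphs in quasi-polynomial time.
In {\em FOCS 2020}. arXiv:2005.00690.

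\bibitem[GLM$^+$24]{GLMPPR24}
P.~Gartland, D.~Lokshtanov, T.~Masa\v{r}\'ik, M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k{a}\.zewski.
Maximum weight independent set in graphs with no long claws in quasi-polynomial time.
In {\em STOC 2024}. arXiv:2305.15738.

\bibitem[GLMN26]{GLMN26}
E.~Galby, P.~T. de Lima, A.~Munaro, and A.~Nikabadi.
Odd Cycle Transversal on $H$-free graphs.
arXiv:2609.30900, 2026.

\bibitem[Gy\'a87]{Gyarfas87}
A.~Gy\'arf\'as.
Problems from the world surrounding perfect graphs.
{\em Applicationes Mathematicae}, 19:413--441, 1987.

\bibitem[Kar72]{Karp72}
R.~M. Karp.
Reducibility among combinatorial problems.
In {\em Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem[KW82]{KW82}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
{\em Discrete Mathematics}, 41(2):167--172, 1982.

\bibitem[LM08]{LM08}
V.~V. Lozin and M.~Milani\v{c}.
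A polynomial algorithm to find an independent set of maximum weight in a fork-free graph.
{\em Journal of Discrete Algorithms}, 6(4):595--604, 2008.

\bibitem[LVV14]{LVV14}
D.~Lokshtanov, M.~Vatshelle, and Y.~Villanger.
Independent set in $P_5$-free graphs in polynomial time.
In {\em SODA 2014}, pages 570--581.

\bibitem[NR26]{NR26}
A.~Nikabadi and P.~Rz\k{a}\.zewski.
Induced packing treewidth.
arXiv:2607.07595, 2026.

\bibitem[PPR21]{PPR21}
M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k{a}\.zewski.
Quasi-polynomial-time algorithm for Independent Set in $P_t$-free graphs via shrinking the space of induced paths.
In {\em SOSA 2021}. arXiv:2009.13494.

\bibitem[Sam15]{Samotij15}
W.~Samotij.
Counting independent sets in graphs.
{\em European Journal of Combinatorics}, 48:5--18, 2015.

\end{thebibliography}

\end{document}
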